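\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\ca}{\mathcal A}
\newcommand{\ce}{\mathcal E}
\newcommand{\cf}{\mathcal F}
\newcommand{\ch}{\mathcal H}
\newcommand{\cl}{\mathcal L}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\osc}{Osc}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ind}{Ind}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\wind}{wind}

\begin{document}

\title[The energy formula for the Sierpi\'nski gasket]
{A short proof of the spectral energy formula for the Sierpi\'nski gasket}
\author{Claude}
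\date{Autonomous unpublished manuscript}

\begin{abstract}
Cipriani, Guido, Isola and Sauvageot constructed spectral triples on the
Sierpi\'nski gasket for which the residue of
$\tr(|D|^{-s/2}|[D,f]|^2|D|^{-s/2})$ at $d_E=\frac{\log(12/5)}{\log2}$ is a
multiple of the standard Dirichlet form. We give a short elementary proof of this
theorem, for all finite energy functions and in the whole range of parameters. It
uses no special function estimates, and the trace inequality on which it rests is
proved from the $\frac15$--$\frac25$ rule. We also give direct proofs that the
triples recover the Hausdorff measure and, up to bi-Lipschitz equivalence, the
Euclidean distance, and that they pair non-trivially with odd $K$-theory. As a
by-product, the Dixmier trace version of the energy formula, previously known on a
form core, is extended to the whole Dirichlet space.
\end{abstract}
\maketitle

\section{Introduction}

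Noncommutative Geometry describes a space through operators on a Hilbert space,
and so it applies to sets which have no differentiable structure. The
Sierpi\'nski gasket $K$ is a natural test for this description. It has a Hausdorff
measure of dimension $d_H=\frac{\log3}{\log2}$, a geodesic distance, one
independent cycle around each removed triangle, and a standard Dirichlet form
$\ce$ \cite{Kig,Str}. One would like to read all four from a single operator.

In Connes' approach \cite{Co} that operator is the Dirac operator of a spectral
triple $(\ca,\ch,D)$. The volume comes from the function $\tr(f|D|^{-s})$, the
distance from the seminorm $\|[D,f]\|$, and the pairing with $K$-theory from the
phase of $D$. Since $[D,f]$ plays the part of a gradient, the energy should come
from
\[
Z_f(s)=\tr\big(|D|^{-s/2}\,|[D,f]|^2\,|D|^{-s/2}\big).
\]

Triples on $K$ which are direct sums of triples on circles were introduced in
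\cite{CIL,CIS}. Cipriani, Guido, Isola and Sauvageot \cite{CGIS} put on each
lacuna, that is, on the boundary of each removed triangle, a differential square
root of the fractional Laplacian $\Delta^\alpha$. Their main theorem
\cite[Theorem 4.12]{CGIS} is that, for some $A>0$ and every $f$ of finite energy,
\begin{equation}\label{main}
\Res_{s=d_E}Z_f(s)=A\,\ce[f]\qquad\text{if}\quad
\frac1{d_E}<\alpha\le\alpha_0,
\end{equation}
where
\[
d_E=\frac{\log(12/5)}{\log2},\qquad \alpha_0=\frac{\log(10/3)}{\log4}.
\]
The same triples recover volume, distance and a non-trivial index pairing
\cite[Theorems 4.3, 4.9, 4.10]{CGIS}. Our aim is to prove these results by
simpler means.

Let us recall what the existing proof requires. The kernel of $\Delta^\alpha$ is
written as a Clausen function and estimated by contour integration. The
commutators are controlled through their Fourier matrices and an inequality
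between hyperbolic functions. The decisive analytic input is quoted: it is
Jonsson's theorem \cite{Jo} that finite energy functions restrict to $H^{\alpha_0}$
on a side of $K$. Proofs and extensions of that theorem are in \cite{HK,CLST}.
The argument of \cite[\S3.1]{CLST}, which follows Jonsson's, expands a function in
tent functions, solves a recurrence for the decay of each term along the side, and
then quotes Kamont's description of Besov spaces \cite{Ka}. Guido and Isola
\cite{GI} gave a short proof of a residue formula on nested fractals, but for
different, discrete triples. There the building block sees only finitely many
values of $f$, and neither circles nor traces occur.

\medskip

We now describe our proof of \eqref{main}. It has three steps.

First, the eigenforms on the circle have constant pointwise length. Hence one
application of the Cauchy--Schwarz inequality compares the contribution of a
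lacuna with the $H^\alpha$ seminorm of $f$ on it (Lemma \ref{comm}).

Second, this seminorm is bounded by $\ce[f]$ (Lemma \ref{trace}). The increment of
a harmonic function along the base of a cell is five times its increment along the
base of the top subcell. The top subcells of the cells standing on a given line do
not overlap, \emph{even when they belong to different levels}, so their energies
simply add up. No decay estimate is needed, even at the endpoint
$\alpha=\alpha_0$. The passage from dyadic increments to $H^\alpha$ is one half of
Kamont's result, and we prove it with step functions (Lemma \ref{dyadic}).

Third, any symmetric quadratic form dominated by $\ce$, when rescaled and summed
over the cells of level $n$, converges to a multiple of $\ce$ (Lemma
\ref{average}). Abel's theorem turns this limit into the residue.

The third step combines the symmetry and approximation arguments of \cite{CGIS}
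with the level by level summation of \cite{GI}. The non-overlapping cells of the
second step appear in \cite[\S4.1]{CLST}, in the study of Sobolev spaces of higher
order. We write the kernel of $\Delta^\alpha$ in its well known periodized form
(see \cite{RS}), and the chains of lacunas used for the metric come from
\cite{CGIS}. The proof of \eqref{main} assumes only the textbook properties of
$\ce$ listed in Section \ref{gasket}.

Two statements come out stronger than in \cite{CGIS}. The bi-Lipschitz equivalence
of distances holds for all $\alpha\in(0,1]$, rather than for $\alpha\ge\frac12$.
The Dixmier trace formula for $\ce$ holds for every function of finite energy. In
\cite{CGIS} it was proved on a form core, and was expected to fail in general.

The paper is organized as follows. Section 2 fixes the conventions, Section 3
treats the circle, and Section 4 the gasket. Section 5 deals with the second
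deformation parameter of \cite{CGIS}. A reader interested only in \eqref{main}
needs Lemmas \ref{dyadic} and \ref{comm}$(i)$, and Sections \ref{gasket} and
\ref{residue}. We write $X\lesssim Y$ when $X\le CY$ with $C$ depending only on the
parameters of the triple, and $X\asymp Y$ when $X\lesssim Y\lesssim X$.

\section{Spectral triples and their zeta functions}

As in \cite{CGIS}, the Dirac operator may have an infinite dimensional kernel.

\begin{dfn}
A \emph{spectral triple} $(\ca,\ch,D)$ is given by a unital $*$-algebra $\ca$
acting faithfully on a Hilbert space $\ch$ and a self-adjoint operator $D$, such
that $D^{-1}$ is compact on $(\ker D)^\perp$, and each $f\in\ca$ preserves
$\dom D$ and has bounded commutator with $D$.
\end{dfn}

Negative powers of $|D|$ are set equal to $0$ on $\ker D$. Let $(\xi_j)$ be an
orthonormal basis of $(\ker D)^\perp$ with $|D|\xi_j=\lambda_j\xi_j$. For a
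bounded operator $f$, whose commutator with $D$ may be unbounded, the
\emph{energy functional} is
\[
Z_f(s)=\sum_j\lambda_j^{-s}\,\|[D,f]\xi_j\|^2,
\]
with $Z_f=\infty$ if some $f\xi_j\notin\dom D$. For real $s$ this is the squared
Hilbert--Schmidt norm of $X=[D,f]|D|^{-s/2}$. The expression
$|D|^{-s/2}|[D,f]|^2|D|^{-s/2}$ stands for $X^*X$, so it is trace class exactly
when $Z_f(s)<\infty$.

As in the proofs of \cite{CGIS,GI}, $\Res_{s=d}Z(s)$ means
$\lim_{s\to d^+}(s-d)Z(s)$; see Remark \ref{pole}. We compute residues by Abel's
theorem:
\begin{equation}\label{abel}
a_n\to a\quad\Longrightarrow\quad
\Res_{s=d}\ \sum_{n\ge0}2^{(d-s)n}a_n=\frac a{\log2}.
\end{equation}

Finally, $\cl^{1,\infty}$ is the ideal of compact operators whose singular values
satisfy $\sum_{j\le N}\mu_j(T)=O(\log N)$. A Dixmier trace $\tr_\omega$ is a
positive trace on it which vanishes on trace class operators. For $T\ge0$ it is a
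generalized limit of $\frac1{\log N}\sum_{j\le N}\mu_j(T)$. If
$0\le T\in\cl^{1,\infty}$ and $\Res_{s=1}\tr T^s$ exists, then it equals
$\tr_\omega T$ \cite[IV.2, Proposition 4]{Co}.

\section{The triples on quasi-circles}

\subsection{The fractional energy}
Let $\T=\mathbb R/2\pi\mathbb Z$, with Haar measure of mass one, and let
$e_k(t)=e^{ikt}$. For $0<\alpha\le1$ set
$\ce_\alpha[g]=\sum_k|k|^{2\alpha}|\hat g(k)|^2$, with domain
$H^\alpha\subset L^2(\T)$. For $\alpha<1$ define
\[
\varphi(t)=c_\alpha\sum_{n\in\mathbb Z}|t+2\pi n|^{-1-2\alpha},\qquad
\text{so that }\ \varphi(t)\asymp|t|^{-1-2\alpha}\ \text{ on }[-\pi,\pi].
\]
Unfolding the sum and changing variable, we see that a suitable $c_\alpha>0$ gives
\begin{equation}\label{kernel}
\int_\T\varphi\,|e_k-1|^2=|k|^{2\alpha},\qquad k\in\mathbb Z.
\end{equation}
By Parseval's identity,
\begin{equation}\label{gagliardo}
\ce_\alpha[g]=\int_\T\varphi(t)\,\|g(\cdot+t)-g\|_2^2\,dt.
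\end{equation}
An even kernel is determined by \eqref{kernel}, since the Fej\'er kernels
$|e_k-1|^2/|e_1-1|^2$ span the even trigonometric polynomials. Thus $\varphi$ is
the Clausen kernel of \cite[\S3]{CGIS}, up to the normalization of the measure.

For $n\ge1$ divide $\T$, starting from $0$, into $N_n=3\cdot2^{n-1}$ equal
\emph{arcs of level $n$}. We write $\delta_Ig$ for the increment of $g$ along an
arc or segment $I$.

\begin{lem}\label{dyadic}
If $\alpha<1$ and $g\in C(\T)$, then
$\displaystyle\ce_\alpha[g]\lesssim\sum_{n\ge1}2^{(2\alpha-1)n}
\sum_{I\text{ of level }n}|\delta_Ig|^2$.
\end{lem}

\begin{proof}
Put $d_n^2=N_n^{-1}\sum_I|\delta_Ig|^2$, $r_n=\sum_{m\ge n}d_m$ and
$h_n=2\pi/N_n$. Let $g_n$ be the step function which, on each arc of level $n$,
equals the value of $g$ at the initial point. Then $g_n\to g$ uniformly, and
\[
\|g_{n+1}-g_n\|_2\le d_{n+1},\qquad
\|g_n(\cdot+t)-g_n\|_2\le d_n\quad(|t|\le h_n).
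\]
So $\|g(\cdot+t)-g\|_2$ is at most $2r_n$ for $|t|\le h_n$, and hence at most
$4r_n$ for $|t|\le2h_n$. The ranges $h_n<|t|\le2h_n$ cover $0<|t|\le\pi$, so
\eqref{gagliardo} gives $\ce_\alpha[g]\lesssim\sum_n(2^{\alpha n}r_n)^2$. Since
$2^{\alpha n}r_n=\sum_{j\ge0}2^{-\alpha j}\,2^{\alpha(n+j)}d_{n+j}$, the triangle
inequality in $\ell^2$ bounds this by a multiple of $\sum_n(2^{\alpha n}d_n)^2$.
\end{proof}

\subsection{The Dirac operator and its commutators}
For $\alpha<1$, the derivation associated with $\ce_\alpha$ (see \cite{CS}) is
\[
\partial:H^\alpha\to L^2(\T^2),\qquad
\partial u(x,y)=\varphi(x-y)^{1/2}\big(u(x)-u(y)\big).
\]
Functions multiply forms by $(g\xi)(x,y)=g(x)\xi(x,y)$ and
$(\xi g)(x,y)=\xi(x,y)g(y)$, so that $\partial(gu)=g\,\partial u+(\partial g)u$.
For $\alpha=1$ the space of forms is $L^2(\T)$, and $\partial u=u'$. In both cases
$\|\partial u\|^2=\ce_\alpha[u]$. Thus $\partial$ is closed, with the
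trigonometric polynomials as a core. On the direct sum of forms and functions,
where $C(\T)$ acts from the left, set
\[
D_\alpha=\begin{pmatrix}0&\partial\\ \partial^*&0\end{pmatrix},\qquad
e_k'=|k|^{-\alpha}\partial e_k\quad(k\ne0).
\]
The vectors $e_k,e'_k$, $k\ne0$, are an orthonormal basis of
$(\ker D_\alpha)^\perp$, with $D_\alpha e_k=|k|^\alpha e_k'$ and
$D_\alpha e'_k=|k|^\alpha e_k$. For $\alpha<1$, the function $|e_k'(x,y)|$ depends
only on $x-y$. Therefore
\begin{equation}\label{unit}
\int_\T|e'_k(x,y)|^2dx=\int_\T|e'_k(x,y)|^2dy=1 .
\end{equation}
For $\alpha=1$ we simply have $|e'_k|=1$.

\begin{lem}\label{comm}
Let $g\in C(\T)$.
\begin{itemize}
\item[$(i)$] If $g\in H^\alpha$ and $k\neq0$, then
$\|[D_\alpha,g]e_k\|^2=\ce_\alpha[g]$ and
$\|[D_\alpha,g]e'_k\|^2\le\ce_\alpha[g]$.
\item[$(ii)$] $\osc(g)\lesssim\|[D_\alpha,g]\|\lesssim\Lip(g)$, where $\osc$ is
the oscillation and $\Lip$ the Lipschitz constant.
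\end{itemize}
\end{lem}

\begin{proof}
For $\alpha=1$ the entries of the commutator are $\pm g'$, and both claims are
clear. Let $\alpha<1$, and put $\Gamma(y)=\int|\partial g(x,y)|^2dx$, so that
$\int\Gamma=\ce_\alpha[g]$.

$(i)$ For a trigonometric polynomial $u$, the Leibniz rule gives
\begin{equation}\label{leibniz}
[\partial,g]u=(\partial g)u,\qquad \|(\partial g)u\|^2=\int_\T\Gamma|u|^2 .
\end{equation}
Taking $u=e_k$ proves the equality. Next, by \eqref{unit} and Cauchy--Schwarz, the
function $v(y)=\int\partial g(x,y)\,e'_k(x,y)\,dx$ satisfies $|v|^2\le\Gamma$. By
\eqref{leibniz} for $\bar g$, we have
$(\partial u,ge_k')=(u,\,g\partial^*e'_k-v)$. So $ge_k'\in\dom\partial^*$ and
$[\partial^*,g]e'_k=-v$, which proves the inequality.

$(ii)$ If $[D_\alpha,g]$ is bounded, then $g=g\cdot1\in H^\alpha$, and
\eqref{leibniz} gives $\|\Gamma\|_\infty\le\|[D_\alpha,g]\|^2$. Conversely, if
$\Gamma$ is bounded, then \eqref{leibniz} extends to all $u\in H^\alpha$, and
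$[\partial^*,g]=-[\partial,\bar g]^*$. Hence
$\|[D_\alpha,g]\|^2=\|\Gamma\|_\infty$. It remains to note that
\[
(\inf\varphi)\,\Big|g(y)-\int_\T g\Big|^2\le\Gamma(y)
\lesssim\Lip(g)^2\int_0^\pi t^{1-2\alpha}dt.\qedhere
\]
\end{proof}

Define operators $S$ and $W$ on $L^2(\T)$ by $Se_k=\sgn(k)e_k$, and by $We_k=e'_k$
for $k\ne0$, $We_0=0$.

\begin{lem}\label{compact}
For $g\in C(\T)$, the commutators $[S,g]$ and $[W,g]$ are compact.
\end{lem}

\begin{proof}
By density we may take $g=e_m$. Then $[S,g]$ has finite rank. For $k\ne0,-m$, the
Leibniz rule gives
\[
|k|^\alpha[W,e_m]e_k=|k|^\alpha(e'_{k+m}-e_me'_k)
=(\partial e_m)e_k+(|k|^\alpha-|k+m|^\alpha)e'_{k+m},
\]
and the right hand side has norm at most $2|m|^\alpha$. So the vectors
$[W,e_m]e_k$ tend to zero. They are mutually orthogonal, because the rotation by
$t$ multiplies the $k$-th one by $e^{i(k+m)t}$.
\end{proof}

\section{The triples on the Sierpi\'nski gasket}

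\subsection{The gasket, its energy and the Dirac operator}\label{gasket}
Let $V_0=\{p_0,p_1,p_2\}$ be the vertex set of an equilateral triangle of side
one, and let $w_i(x)=\frac12(x+p_i)$. The gasket is the non-empty compact set with
$K=\bigcup_iw_i(K)$. For a word $\sigma$ of length $|\sigma|=n$ in the letters
$0,1,2$, put $w_\sigma=w_{\sigma_1}\circ\dots\circ w_{\sigma_n}$. The set
$C_\sigma=w_\sigma(K)$ is a \emph{cell of level $n$}. Let $V_n$ and $E_n$ be the
sets of vertices and of sides of these cells. The standard Dirichlet form is the
non-decreasing limit
\[
\ce[f]=\lim_{n\to\infty}\Big(\frac53\Big)^n\sum_{e\in E_n}|\delta_ef|^2,
\qquad\cf=\{f\in C(K):\ce[f]<\infty\}.
\]
We use the following basic facts \cite[Chapter 1]{Str}.

\begin{itemize}
\item[(a)] $\cf$ modulo constants is a Hilbert space, and
$\osc(f)^2\lesssim\ce[f]$. The cell energies
$\ce_{C_\sigma}[f]=(5/3)^{|\sigma|}\ce[f\circ w_\sigma]$ satisfy
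$\sum_{|\sigma|=n}\ce_{C_\sigma}[f]=\ce[f]$.
\item[(b)] Given values on $V_0$ have a unique extension $h$ of least energy,
called \emph{harmonic}. Each $h\circ w_i$ is harmonic, and the
$\frac15$--$\frac25$ rule holds:
$h(w_ip_j)=\frac15\big(2h(p_i)+2h(p_j)+h(p_k)\big)$ for $\{i,j,k\}=\{0,1,2\}$.
\item[(c)] A function $h$ is \emph{$n$-harmonic} if $h\circ w_\sigma$ is harmonic
whenever $|\sigma|=n$. Its energy is then $(5/3)^n\sum_{e\in E_n}|\delta_eh|^2$,
and it is $\ce$-orthogonal to all functions in $\cf$ which vanish on $V_n$.
\end{itemize}

For $f\in\cf$, let $f_n$ be the $n$-harmonic function which agrees with $f$ on
$V_n$. By (c), $\ce[f-f_n]=\ce[f]-\ce[f_n]\to0$. For $|\sigma|=n$, let $u_\sigma$
equal $f_{n+1}-f_n$ on $C_\sigma$ and zero elsewhere. By (a) and (c), the
$u_\sigma$ are mutually $\ce$-orthogonal, and
\begin{equation}\label{bessel}
\sum_\sigma\ce[u_\sigma]=\ce[f]-\ce[f_0]\le\ce[f].
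\end{equation}

The lacuna $\ell$ is the boundary of the triangle whose vertices are the midpoints
of the sides $[p_i,p_j]$, and $\ell_\sigma=w_\sigma(\ell)$. We identify $\ell$
with $\T$ by running along it counterclockwise at constant speed, starting from a
vertex. The arcs of level $n$ then become the elements of $E_n$ lying on $\ell$.
Note that $\ell_\sigma$ meets each $\ell_{\sigma i}$, so the union of the lacunas
is connected. It is also dense in $K$.

\begin{dfn}[\cite{CGIS}]
Let $0<\alpha\le1$. The space $\ch$ is the direct sum, over all words $\sigma$, of
copies of the Hilbert space of $D_\alpha$. A function $f\in C(K)$ acts on the
summand $\sigma$ as $f\circ w_\sigma|_\ell$. We set
$D=\bigoplus_\sigma2^{|\sigma|}D_\alpha$, and let $\ca$ consist of those
$f\in C(K)$ which have bounded commutator with $D$.
\end{dfn}

The non-zero eigenvalues of $|D|$ are the numbers $2^{|\sigma|}|k|^\alpha$, with
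eigenvectors $e_k$ and $e'_k$ in the summand $\sigma$. Changing the length of the
circle would only change the multiplicative constants below.

\subsection{Dimensional spectrum and volume}
Let $\mu$ be the $d_H$-dimensional Hausdorff measure on $K$, normalized so that
$\mu(C_\sigma)=3^{-|\sigma|}$. Let $\zeta$ be Riemann's function.

\begin{thm}\label{volume}
The series $\tr|D|^{-s}$ has abscissa of convergence $\max\{\alpha^{-1},d_H\}$ and
sum $4\zeta(\alpha s)/(1-3\cdot2^{-s})$. Its poles are $\alpha^{-1}$ and the points
$s\in d_H+\frac{2\pi i}{\log2}\mathbb Z$ at which $\zeta(\alpha s)\ne0$. If
$\alpha>d_H^{-1}$, all these points are poles, and for $f\in C(K)$
\[
\tr_\omega(f|D|^{-d_H})=\frac1{d_H}\Res_{s=d_H}\tr(f|D|^{-s})
=\frac{4\zeta(\alpha d_H)}{\log3}\int_Kf\,d\mu .
\]
\end{thm}

\begin{proof}
By \eqref{unit}, $(e_k,ge_k)=(e'_k,ge'_k)=\int_\T g$. Hence
\[
\tr(f|D|^{-s})=4\zeta(\alpha s)\sum_{n\ge0}2^{(d_H-s)n}M_n,\qquad
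M_n=3^{-n}\sum_{|\sigma|=n}\int_\T f\circ w_\sigma|_\ell .
\]
The case $f=1$ gives the assertions on $\tr|D|^{-s}$, since $\zeta$ has no zeros
with real part greater than $1$. By uniform continuity $M_n\to\int f\,d\mu$, so
\eqref{abel} gives the residue.

The number of eigenvalues of $|D|$ in $(0,\lambda]$ is
$\lesssim\sum_{k\ge1}(\lambda k^{-\alpha})^{d_H}\lesssim\lambda^{d_H}$. Thus
$T=|D|^{-d_H}$ lies in $\cl^{1,\infty}$, and the formula for $\tr_\omega$ holds for
$f=1$. Up to a trace class summand, $T$ is a direct sum of copies of $3^{-n}T$, one
for each cell of level $n$. On each copy, $f$ differs from a constant by at most
its oscillation on that cell. Letting $n\to\infty$ gives
$\tr_\omega(fT)=\tr_\omega(T)\int f\,d\mu$.
\end{proof}

\subsection{Commutators and the Connes metric}

\begin{thm}\label{metric}
For every $\alpha\in(0,1]$, $(\ca,\ch,D)$ is a spectral triple, $\ca$ is the
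algebra of Lipschitz functions on $K$, and $\|[D,f]\|\asymp\Lip(f)$. In particular
$\|[D,\cdot\,]\|$ is a Lip-norm in the sense of \cite{Ri}, and the Connes distance
$\sup\{|f(x)-f(y)|:\|[D,f]\|\le1\}$ is bi-Lipschitz equivalent to the Euclidean and
to the geodesic distance on $K$.
\end{thm}

\begin{proof}
The action is faithful because the lacunas are dense, and the non-zero eigenvalues
of $|D|$ tend to infinity. By Lemma \ref{comm}$(ii)$,
\[
\sup_\sigma2^{|\sigma|}\osc(f|_{\ell_\sigma})\lesssim\|[D,f]\|\lesssim\Lip(f).
\]
Suppose $\|[D,f]\|\le1$. Any point of $C_\sigma$ is the limit of a chain of lacunas
$\ell_\sigma,\ell_{\sigma i},\ell_{\sigma ij},\dots$, each meeting the next.
Summing the oscillations along the chain gives
$\osc(f|_{C_\sigma})\lesssim2^{-|\sigma|}$.

Given $x\ne y$, let $n$ be the largest level at which they lie in equal or
intersecting cells. Then $|f(x)-f(y)|\lesssim2^{-n}$. At level $n+1$ the two points
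lie in disjoint triangles of the triangular lattice of side $2^{-n-1}$, so
$|x-y|\ge2^{-n-2}$. Therefore $\Lip(f)\lesssim1$. The same chains join $x$ to $y$
by a path in $K$ of length $\lesssim2^{-n}$, so the geodesic and Euclidean
distances are equivalent. The Lip-norm property follows from the Arzel\`a--Ascoli
theorem.
\end{proof}

\subsection{The class in K-homology}
Write $\ch=\ch^1\oplus\ch^0$ for the splitting into forms and functions. We use the
letters $S$ and $W$ also for the direct sums of these operators over all words.
Set
\[
F=\sgn D=\begin{pmatrix}0&W\\W^*&0\end{pmatrix},\qquad
\varepsilon=-i\begin{pmatrix}0&WS\\SW^*&0\end{pmatrix},\qquad
\gamma=\begin{pmatrix}-1&0\\0&1\end{pmatrix}.
\]
Then $F^2$ is the projection onto $(\ker F)^\perp$, $\gamma$ anticommutes with $F$
and $\varepsilon$, and
\[
\varepsilon^*=-\varepsilon,\qquad\varepsilon^2=-F^2,\qquad
i\varepsilon F=iF\varepsilon=WSW^*\oplus S.
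\]
In the language of \cite[\S2]{CGIS}, these data form a \emph{$1$-graded Fredholm
module}, with associated odd module $(\ch^0,S)$, provided $F$, $\varepsilon$ and
$S$ commute with $C(K)$ modulo compact operators.

Let $u$ be an invertible matrix over $C(K)$, and let $P$ be a projection commuting
with $C(K)$ modulo compacts. We write $\ind_Pu$ for the index of the compression of
$u$ to the (ampliated) range of $P$. A module is \emph{tamely degenerate} if this
index is always zero for the projection onto the kernel of its operator. Let
$P_\pm$ be the spectral projections of $S$ for the eigenvalues $\pm1$.

\begin{thm}\label{khom}
For every $\alpha\in(0,1]$, $(\ch,F,\gamma,\varepsilon)$ is a $1$-graded Fredholm
module over $C(K)$. It is tamely degenerate, and so is $(\ch^0,S)$. Moreover
\[
\ind_{P_\pm}u=\mp\sum_\sigma\wind(\det u|_{\ell_\sigma}),
\]
where only finitely many winding numbers are non-zero. In particular, the unitary
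$(z-z_\sigma)/|z-z_\sigma|$, with $z_\sigma\in\mathbb C$ the centre of
$\ell_\sigma$, has $\ind_{P_+}=-1$.
\end{thm}

\begin{proof}
Let $f\in C(K)$. The summands of $[S,f]$ and $[W,f]$ are compact by Lemma
\ref{compact}, and their norms are at most $2\osc(f|_{\ell_\sigma})\to0$. So both
commutators are compact, and hence so are $[F,f]$ and $[\varepsilon,f]$.

For large $|\sigma|$, $u\circ w_\sigma$ is within $\frac12\|u^{-1}\|^{-1}$ of one of
its values. Its compressions are then invertible, with uniformly bounded inverses,
and its determinant has winding number zero. The finitely many remaining summands
of $P_\pm uP_\pm$ are Toeplitz operators. By the Gohberg--Krein theorem (see
\cite{BS}) their indices are $\mp\wind(\det u|_{\ell_\sigma})$, which gives the
formula.

Thus the index for $S^2=P_++P_-=W^*W$ is zero. So is the index for $WW^*$, because
$[W,u]$ is compact, and hence the index for $F^2=WW^*\oplus W^*W$. Since $u$ is
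invertible, the indices for the complementary projections vanish too, and this is
tameness. Finally, $\ell_\tau$ winds around $z_\sigma$ only when $\tau=\sigma$.
\end{proof}

\subsection{The Dirichlet form as a residue}\label{residue}
The two constants of the Introduction are characterized by
\[
2^{2\alpha_0-1}=\frac53=2^{2-d_E}.
\]
We begin with the restriction half of Jonsson's theorem.

\begin{lem}\label{trace}
If $\alpha\le\alpha_0$, then $\ce_\alpha[f|_\ell]\lesssim\ce[f]$ for all $f\in\cf$.
\end{lem}

\begin{proof}
Let $a=w_0p_1$ and $b=w_0p_2$, so that $[a,b]$ is a side of $C_0$. The
$\frac15$--$\frac25$ rule gives $f_0(a)-f_0(b)=\frac15(f(p_1)-f(p_2))$. Since
$f_0=f-u_\emptyset$ on $V_1$,
\[
|f(p_1)-f(p_2)|^2\le50\,|f(a)-f(b)|^2+50\,|u_\emptyset(a)-u_\emptyset(b)|^2
\le30\big(\ce_{C_0}[f]+\ce[u_\emptyset]\big).
\]
The elements of $E_n$ lying on $[p_1,p_2]$ are the segments
$e=w_\sigma[p_1,p_2]$ with $\sigma\in\{1,2\}^n$. Applying the last inequality to
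$f\circ w_\sigma$, we get
\[
(5/3)^n|\delta_ef|^2\le30\big(\ce_{C_{\sigma0}}[f]+\ce[u_\sigma]\big).
\]
As $\sigma$ runs over all words in $1$ and $2$, no word $\sigma0$ is a prefix of
another. Hence $\sum_\sigma\ce_{C_{\sigma0}}[f]\le\ce[f]$ by (a). Together with
\eqref{bessel}, this gives
\[
\sum_{n\ge0}\Big(\frac53\Big)^n\sum_{e\in E_n,\ e\subset[p_1,p_2]}
|\delta_ef|^2\le60\,\ce[f].
\]
By symmetry the same holds for the other two sides of $K$. Now $\ell$ consists of
one side of each $C_i$. Applying the bound to the three functions $f\circ w_i$ and
adding, we see that it also holds with $\ell$ in place of $[p_1,p_2]$. Since
$2^{2\alpha-1}\le5/3$, Lemma \ref{dyadic} concludes the proof.
\end{proof}

For a non-negative Hermitian quadratic form $q$ on $\cf$, put
\[
q^{(n)}[f]=\Big(\frac53\Big)^n\sum_{|\sigma|=n}q[f\circ w_\sigma].
\]

\begin{lem}\label{average}
Suppose that $q\le C\ce$ and that $q$ is invariant under the six symmetries of
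$K$. Then $q=c\,\ce$ on harmonic functions for some $c\ge0$. Moreover
$q^{(n)}\le C\ce$, and $q^{(n)}[f]\to c\,\ce[f]$ for every $f\in\cf$.
\end{lem}

\begin{proof}
Identify harmonic functions with their values on $V_0$. Then $q$ and $\ce$ become
$3\times3$ matrices which commute with permutations and annihilate constants, so
they are proportional. By (a), $q^{(n)}\le C\ce$ and
$q^{(n)}[f_n]=c\,\ce[f_n]\to c\,\ce[f]$. Finally,
\[
\big|q^{(n)}[f]^{1/2}-q^{(n)}[f_n]^{1/2}\big|\le\big(C\,\ce[f-f_n]\big)^{1/2}\to0.
\qedhere
\]
\end{proof}

\begin{thm}\label{energy}
\leavevmode
\begin{itemize}
\item[$(i)$] Let $0<\alpha\le\alpha_0$ and $f\in\cf$. Then
$|D|^{-s/2}|[D,f]|^2|D|^{-s/2}$ is trace class for $s>\max\{\alpha^{-1},d_E\}$. If
$f$ is not constant, this maximum is the abscissa of convergence of $Z_f$.
\item[$(ii)$] Let $d_E^{-1}<\alpha\le\alpha_0$. There is $A>0$ such that
\[
\Res_{s=d_E}Z_f(s)=A\,\ce[f]\qquad\text{for all }f\in\cf.
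\]
\item[$(iii)$] If $\alpha>\alpha_0$, there is $f\in\cf$ with $Z_f(s)=\infty$ for
all $s$.
\end{itemize}
\end{thm}

\begin{proof}
Let $\alpha\le\alpha_0$. The contribution of the lacuna $\ell$ to $Z_f(s)$ is
\[
q_s[f]=\sum_{k\ne0}|k|^{-\alpha s}
\big(\|[D_\alpha,g]e_k\|^2+\|[D_\alpha,g]e'_k\|^2\big),\qquad g=f|_\ell .
\]
By Lemmas \ref{comm}$(i)$ and \ref{trace}, each bracket lies between
$\ce_\alpha[g]$ and $2\ce_\alpha[g]\lesssim\ce[f]$. So for $s>\alpha^{-1}$
\begin{equation}\label{qs}
2\zeta(\alpha s)\ce_\alpha[g]\le q_s[f]\le4\zeta(\alpha s)\ce_\alpha[g]
\lesssim\zeta(\alpha s)\ce[f].
\end{equation}
Summing over all lacunas, level by level,
\begin{equation}\label{levels}
Z_f(s)=\sum_\sigma2^{(2-s)|\sigma|}q_s[f\circ w_\sigma]
=\sum_{n\ge0}2^{(d_E-s)n}\,q_s^{(n)}[f].
\end{equation}

$(ii)$ The symmetries of $K$ act on $\ell$ as isometries of $\T$, and these induce
unitaries commuting with $D_\alpha$. So Lemma \ref{average} applies to $q_{d_E}$,
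and $q_{d_E}^{(n)}[f]\to c\,\ce[f]$. By (b), a non-constant harmonic function is
non-constant on $\ell$, so $c>0$ by \eqref{qs}. For $s>d_E$, the bound on the
brackets gives
\[
0\le q^{(n)}_{d_E}[f]-q^{(n)}_s[f]\lesssim
\big(\zeta(\alpha d_E)-\zeta(\alpha s)\big)\ce[f],
\]
and the right hand side tends to zero as $s\to d_E$, uniformly in $n$. Hence
replacing $q_s$ by $q_{d_E}$ in \eqref{levels} does not change the residue. By
\eqref{abel}, the residue is $A\,\ce[f]$ with $A=c/\log2$.

$(i)$ Convergence follows from \eqref{qs} and \eqref{levels}. A non-constant $f$ is
non-constant on some lacuna, whose contribution diverges at $s=\alpha^{-1}$. If
$d_E>\alpha^{-1}$, the series diverges at $s=d_E$ by $(ii)$.

$(iii)$ It suffices to find $f\in\cf$ with $f|_\ell\notin H^\alpha$. If there were
none, the closed graph theorem would give $\ce_\alpha[f|_\ell]\lesssim\ce[f]$. As
$\alpha>\frac12$, Sobolev's embedding of $H^\alpha$ into the H\"older class of
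order $\alpha-\frac12$ would then give
$2^{(2\alpha-1)n}|\delta_ef|^2\lesssim\ce[f]$ for $e\in E_n$, $e\subset\ell$. Take
the $n$-harmonic function equal to $1$ at one end of $e$ and to $0$ on the rest of
$V_n$. Its energy is $4(5/3)^n$, which contradicts $2^{2\alpha-1}>5/3$ for large
$n$.
\end{proof}

\begin{rem}\label{pole}
Let $\alpha$ be as in $(ii)$. If $f$ is $m$-harmonic and not constant, then
$q_s^{(n)}[f]$ is independent of $n\ge m$. So $Z_f$ is meromorphic for
$\operatorname{Re}s>\alpha^{-1}$, with a simple pole at $d_E$. For general $f$, the
words ``simple pole'' in \cite{CGIS} must be read as the existence of the limit,
which is what is proved there. Indeed, take an $m$-harmonic $v\ne0$ vanishing on the
three sides of $K$. For each $n\ge1$ place a copy of $n^{-1}(3/5)^{n/2}v$ on the
cell $C_{0^{n-1}1}$. The sum $f$ has finite energy, and
$Z_f(s)=Z_v(s)\sum_nn^{-2}2^{(d_E-s)n}$ is not meromorphic at $d_E$.
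\end{rem}

\subsection{The Dirichlet form as a Dixmier trace}
The next result extends \cite[Corollary 4.24]{CGIS} from a form core to $\cf$. As
there, we do not decide whether the constant depends on $\omega$.

\begin{thm}\label{dixmier}
Let $d_E^{-1}<\alpha\le\alpha_0$. For every $f\in\cf$, the operator
$T_f=|D|^{-d_E/2}|[D,f]|^2|D|^{-d_E/2}$ belongs to $\cl^{1,\infty}$. For each
Dixmier trace there is $B_\omega>0$ such that $\tr_\omega T_f=B_\omega\ce[f]$ for
all $f\in\cf$.
\end{thm}

\begin{proof}
Write $X=[D,f]|D|^{-d_E/2}=\bigoplus_\sigma X_\sigma(f)$, and let $\|\cdot\|_2$ be
the Hilbert--Schmidt norm. The summand $X_\sigma(f)$ depends linearly on
$f|_{\ell_\sigma}$, and by \eqref{qs}
\begin{equation}\label{block}
\|X_\sigma(f)\|_2^2=(5/3)^{|\sigma|}q_{d_E}[f\circ w_\sigma]
\lesssim\ce_{C_\sigma}[f].
\end{equation}
Fix an integer $L\ge1$, and set $f_m=0$ for $m<0$. In the summands of level $n$
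write
\[
f=f_{n-L}+(f_n-f_{n-L})+(f-f_n).
\]
This splits $X$ as $X'+X''+X'''$, and we estimate the three terms in turn.

By (b), on harmonic functions modulo constants, $h\mapsto h\circ w_i$ multiplies the
even part by $\frac35$ and the odd part by $\frac15$. Here parity refers to the
reflection fixing $p_i$, so the two parts are $\ce$-orthogonal. Thus
$\ce_{C_i}[h]\le\frac35\ce[h]$. Iterating $L$ times and using \eqref{block}, we get
$\|X'\|^2\lesssim(3/5)^L\ce[f]$.

By \eqref{block} and (c),
$\|X''\|_2^2\lesssim\sum_n\big(\ce[f_n]-\ce[f_{n-L}]\big)\le L\,\ce[f]$.

For $|\sigma|=n$ we have $f-f_n=\sum_{|\tau|\ge n}u_\tau$, in energy and uniformly.
Such a $u_\tau$ vanishes on $\ell_\sigma$ unless $\tau=\sigma$ or $C_\tau$ has a
side on $\ell_\sigma$. Call $R(\sigma)$ the set of these exceptional words.
Dropping the other terms and using orthogonality gives
$\|X_\sigma(f-f_n)\|_2^2\lesssim\sum_{\tau\in R(\sigma)}\ce[u_\tau]$. Distinct
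lacunas have no segment in common, so each $\tau$ lies in at most four of the sets
$R(\sigma)$. By \eqref{bessel}, $\|X'''\|_2^2\lesssim\ce[f]$.

Now let $N\ge2$ and $L=\lceil2\log N\rceil$. Taking the supremum over projections
$P$ of rank $N$,
\[
\sum_{j\le N}\mu_j(T_f)=\sup_P\|XP\|_2^2
\lesssim\big(N(3/5)^L+L+1\big)\ce[f]\lesssim\ce[f]\log N.
\]
So $T_f\in\cl^{1,\infty}$, and $q[f]=\tr_\omega T_f$ is a quadratic form with
$q\lesssim\ce$. A symmetry of $K$ replaces $T_f$ by a unitarily equivalent operator,
so $q$ is invariant. Up to a trace class summand, $T_f$ is
$\bigoplus_{|\sigma|=n}(5/3)^nT_{f\circ w_\sigma}$, so $q^{(n)}=q$. Lemma
\ref{average} now gives $q=B_\omega\ce$.

To see that $B_\omega>0$, test $T_f$ on the vectors $e_1$ in the summands of level
less than $n$. There are fewer than $3^n$ of them. By Lemma \ref{comm}$(i)$ and
\eqref{qs},
\[
\frac1n\sum_{j\le3^n}\mu_j(T_f)\gtrsim\frac1n\sum_{m<n}q^{(m)}_{d_E}[f]
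\longrightarrow c\,\ce[f],
\]
where $c>0$ is the constant in the proof of Theorem \ref{energy}.
\end{proof}

\section{The second deformation parameter}

In \cite[\S5]{CGIS} the operator $D$ is also replaced by
$\bigoplus_\sigma2^{\beta|\sigma|}D_\alpha$, with $\beta>0$. The lemmas above do
not involve $\beta$, and neither does the phase of $D$. So Theorem \ref{khom} is
unchanged, and in the other proofs one replaces the weight $2^{|\sigma|}$ by
$2^{\beta|\sigma|}$, with the following results.

The zeta function becomes $4\zeta(\alpha s)/(1-3\cdot2^{-\beta s})$. If
$\beta<\alpha d_H$, the metric dimension is $d_H/\beta$ and the volume is again a
multiple of $\mu$.

For $\beta\le1$, the proof of Theorem \ref{metric} bounds $\|[D,f]\|$ above by a
multiple of $\Lip(f)$, and below by a multiple of the H\"older seminorm of order
$\beta$. So we still have a spectral triple and a Lip-norm. If
$\alpha<\beta\le1$, the last integral in the proof of Lemma \ref{comm} may be
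replaced by $\int_0^\pi t^{2\beta-2\alpha-1}dt$, and $\Lip(g)$ by the H\"older
seminorm. Then $\|[D,f]\|$ is equivalent to that seminorm, and the Connes distance
to $|x-y|^\beta$.

Finally, put $d=2-\frac{\log(5/3)}{\beta\log2}$. Since
$2^{\beta(2-s)}=\frac53\,2^{\beta(d-s)}$, formula \eqref{levels} becomes
$Z_f(s)=\sum_n2^{\beta(d-s)n}q_s^{(n)}[f]$. Thus Theorems \ref{energy} and
\ref{dixmier} hold with $d$ in place of $d_E$, the condition $d_E^{-1}<\alpha$
being read as $\alpha d>1$.

\begin{thebibliography}{99}

\bibitem{BS} A. B\"ottcher, B. Silbermann, \emph{Analysis of Toeplitz Operators},
2nd ed., Springer, 2006.

\bibitem{CLST} S. Cao, S. Li, R. S. Strichartz, P. Talwai, \emph{A trace theorem
for Sobolev spaces on the Sierpinski gasket}, arXiv:1905.03391.

\bibitem{CIL} E. Christensen, C. Ivan, M. L. Lapidus, \emph{Dirac operators and
spectral triples for some fractal sets built on curves}, Adv. Math. \textbf{217}
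(2008), 42--78.

\bibitem{CIS} E. Christensen, C. Ivan, E. Schrohe, \emph{Spectral triples and the
geometry of fractals}, J. Noncommut. Geom. \textbf{6} (2012), 249--274.

\bibitem{CGIS} F. Cipriani, D. Guido, T. Isola, J.-L. Sauvageot, \emph{Spectral
triples for the Sierpinski gasket}, J. Funct. Anal. \textbf{266} (2014),
4809--4869. Statements are numbered as in the latest version of arXiv:1112.6401.

\bibitem{CS} F. Cipriani, J.-L. Sauvageot, \emph{Derivations as square roots of
Dirichlet forms}, J. Funct. Anal. \textbf{201} (2003), 78--120.

\bibitem{Co} A. Connes, \emph{Noncommutative Geometry}, Academic Press, 1994.

\bibitem{GI} D. Guido, T. Isola, \emph{Spectral triples for nested fractals},
J. Noncommut. Geom. \textbf{11} (2017), 1413--1436; arXiv:1601.08208.

\bibitem{HK} M. Hino, T. Kumagai, \emph{A trace theorem for Dirichlet forms on
fractals}, J. Funct. Anal. \textbf{238} (2006), 578--611.

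\bibitem{Jo} A. Jonsson, \emph{A trace theorem for the Dirichlet form on the
Sierpinski gasket}, Math. Z. \textbf{250} (2005), 599--609.

\bibitem{Ka} A. Kamont, \emph{A discrete characterization of Besov spaces},
Approx. Theory Appl. \textbf{13} (1997), 63--77.

\bibitem{Kig} J. Kigami, \emph{Analysis on Fractals}, Cambridge University Press,
2001.

\bibitem{Ri} M. A. Rieffel, \emph{Metrics on state spaces}, Doc. Math. \textbf{4}
(1999), 559--600.

\bibitem{RS} L. Roncal, P. R. Stinga, \emph{Fractional Laplacian on the torus},
arXiv:1209.6104.

\bibitem{Str} R. S. Strichartz, \emph{Differential Equations on Fractals: A
Tutorial}, Princeton University Press, 2006.

\end{thebibliography}

\end{document}
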